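# Thermal expansion, fragility and a cooperative Lindemann criterion

Claude

*Autonomous unpublished manuscript*

**The product of thermal-expansion coefficient $\alpha$ and melting temperature is roughly constant within a family of crystals, as the Lindemann criterion suggests. For glass formers, $\alpha T_g$ was instead reported to be proportional to the fragility $m$, with $\alpha$ about three times larger in the liquid than in the glass. Here we derive replacements for both rules from explicit models. Suppose that a region rearranges when a mean-square measure of its thermal distortion exceeds a threshold. For harmonic fluctuations we prove that $(1-15/m)^2\le\alpha_lT_g/\varphi^*\le 1-14/m$, where $\varphi^*$ is the threshold expressed as a volume expansion. The bounds hold for any size, shape and disorder of the region, and their constants are nearly optimal. The reported proportionality appears as a plateau of $\alpha T_g/m$, which must end at high fragility. Published data agree: within material classes, $\alpha_lT_g$ grows as $m^{0.44\pm0.09}$ rather than linearly. For an anharmonic bond network we further show that the liquid-to-glass ratio of $\alpha$ counts bonds per vibrational mode. This gives 2.0–2.3 for metallic glasses, whose measured median is 2.0.**

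A crystal melts, according to Lindemann, when its vibration amplitude reaches a fixed fraction of the particle spacing [1]. Since thermal expansion is proportional to the mean-square amplitude, the rule can also be stated as a fixed expansion up to melting [2]. Its direct counterpart at the glass-transition temperature $T_g$ would be

$$\alpha_iT_g=\text{const.}\qquad(i=g,l),\tag{1}$$

where $\alpha_g$ and $\alpha_l$ are the volume-expansion coefficients of glass and liquid. Lunkenheimer, Loidl, Riechers, Zaccone and Samwer [3] examined more than 200 materials and found that equation (1) fails. They proposed

$$\alpha_iT_g/m=\text{const.},\qquad \alpha_l/\alpha_g\approx3,\tag{2}$$

with $m=d\log_{10}\tau/d(T_g/T)$ at $T_g$ the fragility index [4] and $\tau$ the relaxation time. They concluded that a Lindemann-like scenario does not describe the glass transition. The factor $m$ was tentatively attributed to cooperativity and the factor three to dimensionality.

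The fragility scaling was later extended to crystal melting, with the remark that it lacks a theoretical foundation [5]. Zaccone and Samwer [6] have since obtained it from a Born criterion, assuming that the logarithmic temperature derivative of the Maxwell time hardly depends on fragility. An elastic model [7] and the generalized entropy theory (see ref. [5]) also connect $m$ with $\alpha T_g$. To our knowledge, none of these treatments delimits the range in which equation (2) can hold.

Equation (1) contains an assumption beyond Lindemann's, namely that the *average* amplitude reaches the threshold at $T_g$. But at $T_g$ a rearrangement succeeds only about once in $10^{16}$ attempts, so a rare fluctuation is sufficient. Flow triggered by such fluctuations is an old idea, used by Bueche for the volume of a region [8] and by Brawer and Dyre for its energy [9,10]. Lindemann-type amplitudes also enter several theories of the flow barrier [11,12]. The earlier threshold models specify a distribution for the fluctuating quantity. In the present work we show that this choice can be eliminated: the measured fragility alone bounds the distance between $T_g$ and the Lindemann threshold from both sides.

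## Model and results

We make two assumptions about the liquid.

1. The distortions of a region (displacements, bond elongations or strains) are centred Gaussian variables whose covariance is proportional to $T$. Thermal expansion is taken to first order in the anharmonicity, with $\alpha_l>0$. This is the level at which the rule for crystals is derived.
2. The region attempts to rearrange at a rate $1/\tau_0$. It succeeds if a non-negative quadratic form $Q$ of its distortions exceeds a threshold $\varphi^*$.

Any mean-square measure, with any weights and over any number of particles, is an admissible $Q$. Its mean is proportional to $T$, so we normalize it to equal the thermal dilation, $\langle Q\rangle=\alpha_lT$. Then $\varphi^*$ plays the role of the Lindemann constant, and the average region reaches it at $T_L=\varphi^*/\alpha_l$. The relaxation time is the inverse of the mean rearrangement rate,

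$$\tau=\tau_0/\Pr(Q>\varphi^*).\tag{3}$$

As usual, $T_g$ is defined by $\tau/\tau_0=10^{16}$, corresponding to $\tau=100$ s and $\tau_0=10^{-14}$ s.

**Theorem 1.** *Under assumptions 1 and 2, for every covariance and every $Q$,*

$$\left(1-\frac{15}{m}\right)^2\le\frac{T_g}{T_L}=\frac{\alpha_lT_g}{\varphi^*}\le1-\frac{14}{m},\tag{4}$$

*where the lower bound applies for $m\ge15$. The number 14 cannot be raised to 15, and the number 15 cannot be lowered to 14.8.*

The proof is given in Supplementary Note 1. The mechanism is simple. If few modes contribute to $Q$, it fluctuates strongly and reaches the threshold far below $T_L$, with a nearly Arrhenius rate. If many modes contribute, $Q$ stays close to its mean. Flow then stops just below $T_L$, and it stops abruptly. The lower edge of the band (4) is approached by many equivalent modes. The upper edge is approached when one mode dominates the fluctuations and many weak ones supply a steady background.

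Equation (4) contains both earlier laws. For large $m$ the edges merge and equation (1) is recovered. For intermediate $m$ we divide by $m$. The function $(1-14/m)/m$ has its maximum $1/56$ at $m=28$. The function $(1-15/m)^2/m$ has a single maximum at $m=45$ and exceeds $1/157$ at both $m=25$ and $m=120$. Therefore

$$\frac{\varphi^*}{157}\le\frac{\alpha_lT_g}{m}\le\frac{\varphi^*}{56}\qquad(25\le m\le120).\tag{5}$$

In the range containing most glass formers, $\alpha_lT_g/m$ thus equals $\varphi^*/94$ to within a factor of 1.7. This is the first rule in equation (2), now with a constant, an error and a range of validity. Outside this range it must eventually fail, since $\alpha_lT_g$ saturates at $\varphi^*$ for fragile liquids and becomes small as $m$ approaches its Arrhenius value.

The combination $\alpha_lT_g/m$ has a further special property. Suppose that thermal softening makes all the fluctuations, and with them the dilation, grow faster than $T$ by a common factor. Then $\alpha_lT_g$ and $m$ are multiplied by the same number, and their ratio is unchanged. The ceiling $\varphi^*/56$ therefore survives softening of any strength (Supplementary Note 1).

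To relate the liquid to the glass, consider a network with $N_b$ anharmonic bonds and $N_v<N_b$ vibrational modes. Moving the particles can produce only $N_v$ independent patterns of bond elongation. The remaining $N_b-N_v$ patterns are misfits, or states of self-stress [13]. We assume that rearrangements equilibrate the misfits in the liquid and that they are frozen in the glass. Related pictures underlie the atomic-level stress theory [14] and network models of the heat-capacity jump [15]. That frozen strain dilates an anharmonic solid goes back to Zener [16].

**Theorem 2.** *To first order in the anharmonicity, the network defined in Supplementary Note 2 has*

$$\alpha_l=\sum_ba_b,\qquad\alpha_g=\sum_bp_ba_b,\qquad 0\le p_b\le1,\qquad\sum_bp_b=N_v.\tag{6}$$

*Here $a_b$ is the contribution of bond $b$ to the expansion of the liquid, and $p_b$ is the vibrational share of its mean-square elongation. Consequently,*

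$$\frac{\alpha_g}{\alpha_l}=\frac{N_v}{N_b}+\frac{\operatorname{cov}(a,p)}{\bar a},\tag{7}$$

*where the mean $\bar a$ and the covariance are taken over the bonds.*

The last term is bounded by the product of the relative spread of $a_b$ and the spread of $p_b$. It is thus of second order in the disorder, and it vanishes if either quantity is uniform. Without it, an atomic glass former with coordination number $z$, which has $z/2$ bonds and three modes per atom, obeys

$$\alpha_l/\alpha_g=z/6.\tag{8}$$

Multiplying equation (4) by $\alpha_g/\alpha_l$ gives the corresponding bounds on $\alpha_gT_g$. The vibrational and configurational expansions are proportional because the same bond anharmonicity produces both. Earlier accounts describe the configurational part by a separate Grüneisen-type parameter [17] or by a percolating solid fraction [18]. In equation (8) the ratio is fixed by counting.

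## Experimental data and analysis

We use the compilation of ref. [3] and take every material for which it lists both $\alpha_l$ and $m$. Only B₂O₃ is omitted, as the borates are also set aside there. This leaves 47 liquids in five classes (Supplementary Table 1), of which 39 fall in the range of equation (5). All numbers below follow by elementary arithmetic from these published values (Supplementary Note 3).

The Lindemann rule for crystals has been confirmed within classes of similar bonding [5]. We therefore allow one constant per class, for every law compared. Regressing $\ln(\alpha_lT_g)$ on $\ln m$ with a common slope gives

$$\alpha_lT_g\propto m^{0.44\pm0.09}.\tag{9}$$

This is about six standard errors below the exponent 1 of equation (2), and about five above the exponent 0 of equation (1). The two edges of the band (4), evaluated at the same fragilities, give slopes of 0.36 and 0.82. No fitted parameter enters these two values.

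**Table 1 | Root-mean-square residual of $\ln(\alpha_lT_g)$.** Each law has one prefactor per class, except in the last row.

| Class | Number | Eq. (1) | Eq. (2) | Lower edge | Upper edge | $\varphi^*$ (lower / upper edge) |
|---|---|---|---|---|---|---|
| Molecular | 15 | 0.22 | 0.21 | 0.17 | 0.18 | 0.22 / 0.17 |
| Polymer | 11 | 0.26 | 0.33 | 0.18 | 0.21 | 0.28 / 0.23 |
| Ionic | 5 | 0.27 | 0.37 | 0.29 | 0.27 | 0.14 / 0.12 |
| Metallic | 4 | 0.19 | 0.09 | 0.08 | 0.13 | 0.10 / 0.07 |
| Network | 12 | 0.27 | 0.29 | 0.52 | 0.23 | 0.23 / 0.12 |
| Pooled | 47 | 0.25 | 0.28 | 0.31 | 0.21 | |
| One prefactor for all | 47 | 0.52 | 0.37 | 0.43 | 0.41 | |

The polymers, with $m$ between 46 and 218, are the best test of saturation. For them, dividing by $m$ increases the scatter, whereas either edge of equation (4) reduces it. The lower edge improves on equation (2) in all four non-network classes. The networks follow the upper edge, as would be natural if the stretching of a single bond triggers flow, although we did not predict this assignment. Used for all five classes, the upper edge lowers the pooled mean-square residual by about 40% relative to equation (2).

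The last row shows the limit of the improvement. With a single prefactor for all materials, equation (2) remains slightly better, because it absorbs part of the variation of $\varphi^*$ between classes. The data for the glass state are noisier and less decisive. They give an exponent of $0.63\pm0.21$, or $0.39\pm0.15$ without silica.

Equation (8) can be tested on metallic glasses, whose dense packing corresponds to $z\approx12$–14. It predicts $\alpha_l/\alpha_g=2.0$–2.3. The nine ratios listed in ref. [3] are 1.6, 1.7, 1.8, 2.0, 2.0, 2.2, 2.3, 2.3 and 2.8, all below three, with median 2.0. (The coefficients listed for the last alloy imply 5.3 rather than 2.8, which does not affect the median.) The same count gives a heat-capacity jump of $(z/4-3/2)k_B=1.5$–$2\,k_B$ per atom, compared with the measured value of about $1.5\,k_B$ [19].

## Discussion and concluding remarks

The failure of $\alpha T_g=\text{const.}$ does not rule out a Lindemann mechanism for the glass transition. If the criterion is applied to the fluctuations of a region, a dependence on fragility necessarily follows, and over the common range of $m$ it resembles a proportionality. The role of cooperativity also changes. It does not raise $T_g$ without limit, in proportion to $m$. It suppresses the fluctuations that let a strong liquid flow far below $T_L$, so that $T_g$ approaches this ceiling. A similar saturation, relative to an onset temperature, is implicit in the parabolic law for $\tau(T)$ [20]. Equation (4) needs no assumed form of $\tau(T)$.

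The theorems are exact statements about the models, and the models have limits. Assumption 2 is a hypothesis about the dynamics near $T_g$. Taken literally up to $T_L$, it would make relaxation there too fast. An additional Arrhenius barrier can be included and leaves the form of the bounds nearly unchanged (Supplementary Note 1). The temperature $T_L$ is an extrapolated quantity and should not be identified with the melting point.

We have not derived $\varphi^*$, which varies by a factor of about three between classes. Nor do we explain the correlation reported for crystals [5] or the large expansion ratios of the borates. Applying equation (7) to molecular and covalent systems requires their bond weights, which we have not calculated.

Two predictions lend themselves to further tests. In a series of similar bonding, such as one polymer at different chain lengths, $\alpha_lT_g$ should level off as $m$ grows, provided that softening does not change. At $m=150$, the edges of the band have logarithmic slopes of only 0.10 and 0.22. In atomic glass formers with nearly equivalent bonds, $\alpha_l/\alpha_g$ should follow the coordination number.

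## Data availability

All experimental values are taken from Supplementary Table 1 of ref. [3]. No new measurements or simulations are reported.

---

# Supplementary Information

## Supplementary Note 1: Proof of Theorem 1

**Reduction.** Diagonalizing $Q$ with respect to the covariance gives $Q=\alpha_lT\,X$, where

$$X=\sum_{j=1}^n\lambda_jg_j^2,\qquad\lambda_1\ge\dots\ge\lambda_n>0,\qquad\sum_j\lambda_j=1.$$

The $g_j$ are independent standard normal variables, and the $\lambda_j$ do not depend on $T$. Let $f$ be the density of $X$, which is positive and smooth on $(0,\infty)$. Put $S(s)=\Pr(X>s)$ and $h=f/S$.

Equation (3) reads $\tau=\tau_0/S(T_L/T)$. With $y=T_L/T_g$, the definitions of $T_g$ and $m$ become

$$S(y)=e^{-\Lambda},\qquad M:=y\,h(y)=m\ln10,\qquad\Lambda=16\ln10.$$

We treat any $\Lambda\ge3$. Let $\Phi$ be the standard normal distribution function, $g$ a standard normal variable, and $P_1=\Pr(g^2>1)=0.3173\ldots$ Define $\zeta>0$ and $x>1$ by

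$$1-\Phi(\zeta)=e^{-\Lambda},\qquad\Pr(g^2>x)=e^{-\Lambda}/P_1.$$

We shall prove

$$\left(1-\frac AM\right)_+^2\le\frac1y\le1-\frac BM,\qquad A=\frac{\zeta^2+1}2,\qquad B=\min\left\{\Lambda-1,\frac{x-1}2\right\},\tag{S1}$$

where $(\cdot)_+$ denotes the positive part.

**Results used.**

(a) For convex sets $K,K'$, standard Gaussian measure $\mu$ and $0\le t\le1$, one has $\Phi^{-1}(\mu(tK+(1-t)K'))\ge t\,\Phi^{-1}(\mu(K))+(1-t)\,\Phi^{-1}(\mu(K'))$ [21].

(b) Every self-decomposable distribution on the line is unimodal [22]. Gamma distributions and their convolutions are self-decomposable.

(c) For non-negative weights $w_j$ with sum one and for $s<1$, one has $\Pr(\sum_jw_jg_j^2<s)\le\Pr(g^2<s)$ [23]. Letting $s\uparrow1$ shows that every non-negative combination $Y$ of the $g_j^2$ satisfies $\Pr(Y\ge\langle Y\rangle)\ge P_1$.

**Lower bound.** The sets $\{\sqrt X\le r\}$ are dilates of one convex set. By (a), the function $Z(r)=\Phi^{-1}(\Pr(\sqrt X\le r))$ is concave for $r>0$.

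Put $r_g=\sqrt y$ and $\sigma=Z'(r_g)>0$. Since $Z(r_g)=\zeta$, concavity gives $Z(r)\le\zeta+\sigma(r-r_g)$. Hence, for every real $r$,

$$\Pr(\sqrt X\le r)\le\Pr\!\left(r_g+\frac{g-\zeta}{\sigma}\le r\right).$$

It follows that $\langle\sqrt X\rangle\ge r_g-\zeta/\sigma$. On the other hand, $\langle\sqrt X\rangle\le\langle X\rangle^{1/2}=1$. Thus

$$y^{-1/2}\ge1-\frac{\zeta}{\sigma r_g}.$$

Differentiating $S(s)=1-\Phi(Z(\sqrt s))$ at $s=y$ gives $M=\sigma r_gR/2$, where $R=\Phi'(\zeta)/(1-\Phi(\zeta))$. The standard Gaussian tail bound gives $R\le\zeta+1/\zeta$. Therefore

$$\frac{\zeta}{\sigma r_g}=\frac{\zeta R}{2M}\le\frac AM,$$

which proves the left inequality in (S1).

**Upper bound.** Put $t=h(y)>0$. Since $M(1-1/y)=t(y-1)$, we must show that $t(y-1)\ge B$.

*Case 1: $t<1/(2\lambda_1)$.* The function $e^{ts}f(s)$ is proportional to the density of $\sum_j\lambda_j(1-2t\lambda_j)^{-1}g_j^2$. By (b) it is unimodal, with a mode $s_0\ge0$. The function $D=f-tS$ satisfies

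$$D'(s)=e^{-ts}\,\frac{d}{ds}\left[e^{ts}f(s)\right].$$

So $D$ is non-decreasing below $s_0$ and non-increasing above it, and it tends to zero at infinity.

Moreover, $D(s)>0$ for all positive $s\ge s_0$. Otherwise $D$ would vanish on a half-line, and the integrable function $e^{ts}f(s)$ would be a positive constant there.

Since $D(y)=0$, we conclude that $y<s_0$, that $h\le t$ on $(0,y]$, and that $h\ge t$ on $[y,\infty)$. Integrating $h=-(\ln S)'$ from $y$ in either direction gives

$$S(s)\le e^{-\Lambda-t(s-y)}\qquad(s\ge0).$$

At $s=0$ this shows that $y\ge\Lambda/t$. As in the classical bounds for monotone hazard rates [24], we now integrate:

$$1=\int_0^\infty S(s)\,ds\le\int_0^\infty\min\{1,e^{-\Lambda-t(s-y)}\}\,ds=y-\frac{\Lambda-1}{t}.$$

Hence $t(y-1)\ge\Lambda-1$.

*Case 2: $t\ge1/(2\lambda_1)$.* Write $X=\lambda_1g_1^2+Y$, with $\langle Y\rangle=1-\lambda_1$. By independence and (c),

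$$e^{-\Lambda}\ge\Pr(Y\ge1-\lambda_1)\,\Pr(\lambda_1g_1^2>y-1+\lambda_1)\ge P_1\Pr\!\left(g^2>1+\frac{y-1}{\lambda_1}\right).$$

Thus $(y-1)/\lambda_1\ge x-1>0$, and $t(y-1)\ge(x-1)/2$. This completes the proof of (S1).

**The constants.** Take $\Lambda=16\ln10=36.84$. The inequalities

$$\frac{u\,\Phi'(u)}{1+u^2}\le1-\Phi(u)\le\frac{\Phi'(u)}u\qquad(u>0)$$

give two estimates.

- First, $1-\Phi(8.23)<9.6\times10^{-17}$. Hence $\zeta<8.23$ and $A<34.4<15\ln10$.
- Second, $\Pr(g^2>66)>4.4\times10^{-16}$, whereas $10^{-16}/P_1<3.2\times10^{-16}$. Hence $x>66$ and $B>32.5>14\ln10$.

Substitution in (S1) yields equation (4).

**Near-optimality.** Take $X=\lambda g_0^2+(1-\lambda)n^{-1}\sum_{j=1}^ng_j^2$ and let $n\to\infty$ at fixed $\lambda$. The second term concentrates at $1-\lambda$. Let $x_0=68.97$ solve $\Pr(g^2>x_0)=10^{-16}$, and let $h_0=0.5071$ be the hazard rate of $g^2$ at $x_0$. Then $y-1\to\lambda(x_0-1)$ and $h(y)\to h_0/\lambda$, so that

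$$m(1-1/y)\to\frac{(x_0-1)h_0}{\ln10}=14.97.$$

Thus 14 cannot be replaced by 15. Varying $\lambda$ produces every fragility above 15.2.

Next take $\lambda_j=1/n$. The local central limit theorem for gamma densities gives $y-1\sim\zeta\sqrt{2/n}$ and $h(y)\sim R\sqrt{n/2}$. With $\zeta=8.222$ and $R=8.340$, we find $m\to\infty$ and

$$m(1-1/y)\to\frac{\zeta R}{\ln10}=29.78.$$

A lower bound $(1-c/m)^2$ therefore requires $c\ge14.89$. ∎

**Softening.** Suppose that the covariance and the dilation are both proportional to an increasing function of $T$. Then $Q=\theta(T)X$ and $\alpha_l=d\theta/dT$. Put $\kappa=d\ln\theta/d\ln T$ at $T_g$, and $y=\varphi^*/\theta(T_g)$.

The numbers $y$ and $M$ depend only on $\Lambda$ and the $\lambda_j$. Now $m\ln10=\kappa M$ and $\alpha_lT_g=\kappa\varphi^*/y$, so that

$$\frac{\alpha_lT_g}{m}=\frac{\varphi^*\ln10}{yM}\le\frac{\varphi^*\ln10}{4B}<\frac{\varphi^*}{56},$$

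independently of $\kappa$. Equation (4) holds with $m$ replaced by $m/\kappa$ and $\alpha_lT_g$ by $\alpha_lT_g/\kappa$.

**An additional barrier.** Multiply equation (3) by $e^{E/k_BT}$, and put $m_\infty=E/(k_BT_g\ln10)$. Then (S1) applies with $\Lambda=(16-m_\infty)\ln10$ and $M=(m-m_\infty)\ln10$. For example, $m_\infty=5$ gives $A<10\ln10$ and $B>9\ln10$. For $m\ge15$ this yields

$$\left(\frac{m-15}{m-5}\right)^2\le\frac{\alpha_lT_g}{\varphi^*}\le\frac{m-14}{m-5}.$$

## Supplementary Note 2: The bond network and proof of Theorem 2

**Definition.** A finite network at zero pressure has bond elongations $x=(x_b)\in\mathbb R^{N_b}$ and energy

$$U(x)=\sum_b\eta^{-2}\psi_b(\eta x_b).$$

The parameter $\eta>0$ measures the anharmonicity. Each $\psi_b$ is three times continuously differentiable, with

$$\psi_b(0)=\psi_b'(0)=0,\qquad\psi_b''(0)=k_b,\qquad\psi_b'''(0)=-s_b.$$

We take $\psi_b''$ to lie between two positive constants and $\psi_b'''$ to be bounded. These conditions control large elongations and do not enter the result.

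The geometry is linearized, so the anharmonicity resides entirely in the bond potentials. The elongations produced by displacing particles and straining the sample form a subspace $\mathcal E$ of dimension $N_v$. With the scalar product $(x,x')=\sum_bk_bx_bx_b'$, write $x=e+\varepsilon$, where $e\in\mathcal E$ and $\varepsilon\perp\mathcal E$. The harmonic bond forces $k_b\varepsilon_b$ do no work on any displacement, so the misfit $\varepsilon$ is a state of self-stress.

The network is assumed to resist compression, so that its volume change is a linear function on $\mathcal E$. Misfits are assumed to carry no volume at linear order. Thus $\Delta V=(\xi,x)$ for a fixed $\xi\in\mathcal E$.

In the liquid, $x$ has the Boltzmann distribution on $\mathbb R^{N_b}$. In a glass of fictive temperature $T_f$, the misfit $\varepsilon$ is drawn from the liquid at $T_f$ and held fixed, while $e$ equilibrates at $T$. The liquid is the case $T_f=T$. With $V$ the reference volume, $V\alpha_g$ is the derivative of $\langle\Delta V\rangle$ at fixed $T_f$, and $V\alpha_l$ is its derivative along $T_f=T$.

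**Proof.** The direction $\xi$ is thermalized at every fixed $\varepsilon$. Integration by parts along it gives

$$\Big\langle\sum_b\xi_b\,\frac{\partial U}{\partial x_b}\Big\rangle=0.$$

Subtracting this from $\langle\Delta V\rangle$, we obtain the exact identity

$$\frac{\langle\Delta V\rangle}{\eta}=\langle G_\eta\rangle,\qquad G_\eta(x)=\eta^{-2}\sum_b\xi_b\left[k_b\eta x_b-\psi_b'(\eta x_b)\right].$$

By Taylor's theorem, $|G_\eta|\le\text{const.}\times|x|^2$ uniformly in $\eta$, and $G_\eta\to\frac12\sum_b\xi_bs_bx_b^2$ as $\eta\to0$.

The Hessian of $U$ is bounded above and below uniformly in $\eta$. Hence moments at fixed $\varepsilon$ grow at most polynomially in $|\varepsilon|$, and the distribution of $\varepsilon$ has a Gaussian bound. Derivatives with respect to $T$ and $T_f$ are covariances with $U$ and obey the same estimates. By dominated convergence, $\langle G_\eta\rangle$ and both derivatives tend to their values in the harmonic network.

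In that network, let $\Pi$ be the orthogonal projector onto $\mathcal E$ in the coordinates $\sqrt{k_b}\,x_b$. These coordinates have covariance $k_B[T\Pi+T_f(1-\Pi)]$. Put $p_b=\Pi_{bb}$. Then $0\le p_b\le1$, $\sum_bp_b=\operatorname{tr}\Pi=N_v$, and

$$k_b\langle x_b^2\rangle=k_B\left[p_bT+(1-p_b)T_f\right].$$

Consequently,

$$\frac{\langle\Delta V\rangle}{V}=\sum_ba_b\left[p_bT+(1-p_b)T_f\right]+o(\eta),\qquad a_b=\frac{\eta k_B\xi_bs_b}{2k_bV},$$

and this expansion may be differentiated in $T$ and $T_f$. Differentiation at fixed $T_f$, and along $T_f=T$, gives equation (6). Dividing the two sums, for $\bar a\ne0$, gives equation (7). ∎

In the same limit the mean potential energy is $\frac12k_B[N_vT+(N_b-N_v)T_f]$. The heat-capacity jump is therefore $(N_b-N_v)k_B/2$.

## Supplementary Note 3: Evaluation of the published data

Let $u=\ln(\alpha_lT_g)$ and $v=\ln m$. The table lists sums of products of deviations from the class means. Its last two columns are the corresponding sums of squares of $u-2\ln(1-15/m)$ and of $u-\ln(1-14/m)$.

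| Class | $S_{uu}$ | $S_{vv}$ | $S_{uv}$ | Lower edge | Upper edge |
|---|---|---|---|---|---|
| Molecular | 0.754 | 1.057 | 0.578 | 0.418 | 0.494 |
| Polymer | 0.769 | 2.302 | 0.938 | 0.374 | 0.496 |
| Ionic | 0.352 | 0.205 | −0.057 | 0.410 | 0.374 |
| Metallic | 0.147 | 0.094 | 0.104 | 0.026 | 0.072 |
| Network | 0.872 | 1.776 | 0.817 | 3.228 | 0.619 |
| Total | 2.894 | 5.434 | 2.380 | 4.456 | 2.055 |

The residual sums for equations (1) and (2) are $S_{uu}$ and $S_{uu}-2S_{uv}+S_{vv}$. Dividing each residual sum by the number of materials and taking the square root gives the class and pooled entries of Table 1.

The common slope is $2.380/5.434=0.44$. Its residual sum, 1.85, has 41 degrees of freedom, which gives a standard error of 0.09. This error treats the materials as independent, although some are chemically related. Random errors in $m$ bias the slope downwards, but correcting for errors of 15% would raise it only to 0.53. Replacing $u$ by the logarithm of the upper or lower edge gives $S_{uv}=1.97$ or 4.45, and hence the slopes 0.36 and 0.82.

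For the glass state, 38 materials enter. B₂O₃ is again omitted, and the single ionic entry cannot contribute to a slope within its class. The totals are $S_{uu}=9.33$, $S_{vv}=5.13$ and $S_{uv}=3.25$. Without silica they are 4.21, 4.73 and 1.83.

## Supplementary Table 1

**Pairs $(10^3\alpha_lT_g,\ m)$, calculated from ref. [3] and listed in the order used there.**

| Class | Values |
|---|---|
| Molecular | (117.8, 93), (124.5, 86), (92.5, 53), (105.8, 52), (96.0, 40), (108.9, 52), (171.0, 66), (140.9, 72), (179.8, 81), (172.8, 96), (139.9, 104), (170.7, 88), (113.5, 79), (167.9, 83), (160.4, 73) |
| Polymer | (352.1, 218), (237.4, 132), (200.3, 145), (184.6, 191), (187.2, 139), (202.8, 81), (191.0, 63), (218.9, 95), (187.5, 75), (115.1, 46), (146.6, 85) |
| Ionic | (121.2, 93), (134.5, 97), (105.1, 78), (63.7, 93), (86.3, 144) |
| Metallic | (50.7, 47), (54.1, 60), (33.3, 39), (49.5, 50) |
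| Network | (65.5, 54), (46.4, 32), (92.2, 53), (49.8, 22), (67.5, 37), (80.6, 34), (90.7, 33), (55.6, 45), (47.2, 20), (86.8, 36), (105.4, 87), (68.4, 30) |
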